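\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb R)}
\newcommand{\GL}{\mathrm{GL}^+(2,\mathbb R)}

\title[Maximally degenerate quadratic differentials]{Quadratic differentials with maximally degenerate Lyapunov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kontsevich--Zorich cocycle, quadratic differentials, cyclic covers}

\begin{document}

\begin{abstract}
Forni, Matheus and Zorich listed the square-tiled cyclic covers for which the anti-invariant Hodge bundle has maximally degenerate Lyapunov spectrum. We treat arbitrary quadratic differentials with at most simple poles. In all genera and all strata together, those with maximally degenerate spectrum form three explicit three-dimensional families and finitely many Teichm\"uller curves. They have genus at most five, at most six singularities of odd order and at most four poles, and these bounds are sharp. We give the complete list when there is no zero of even order, and when there are six singularities of odd order.
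\end{abstract}

\maketitle

\section{Introduction}

The Lyapunov exponents of the Kontsevich--Zorich cocycle measure the growth of cohomology classes transported along Teichm\"uller geodesics. One exponent, equal to one, is carried by the flat structure itself. The spectrum is called maximally degenerate when all the other nonnegative exponents vanish.

For Abelian differentials the $\SL$-invariant measures with this property are known. G.~Forni \cite{Fo2} found one in genus three, and G.~Forni and C.~Matheus found one in genus four, see \cite{FMZ}. There are no others, by the work of M.~M\"oller \cite{Mo}, of D.~Aulicino \cite{Au1,Au2}, and of D.~Aulicino and C.~Norton \cite{AN}. P.~Apisa \cite{Ap} proved the analogous result for orbit closures of higher rank.

For a quadratic differential which is not a square, the exponent one belongs to the anti-invariant cohomology $H^1_-$ of the canonical double cover. Degeneracy of $H^1_-$ is much weaker than degeneracy of the whole cohomology of this cover, so the results above do not apply. G.~Forni, C.~Matheus and A.~Zorich \cite{FMZ} showed that, in effective genus at least two, the only square-tiled cyclic covers with maximally degenerate $H^1_-$ are
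\begin{equation}\label{eq:list}
\begin{gathered}
M_5(2,1,1,1),\quad M_6(5,3,2,2),\quad M_8(4,2,1,1),\quad M_8(7,4,3,2),\\
M_3(3,1,1,1),\quad M_4(4,2,1,1).
\end{gathered}
\end{equation}
They asked, for holomorphic and for meromorphic differentials, whether there are other such Teichm\"uller curves, and whether there are such invariant suborbifolds of larger dimension. The formula of A.~Eskin, M.~Kontsevich and A.~Zorich \cite{EKZ} excludes genus seven and higher.

In this paper we drop the assumptions that the surface is square-tiled and that it is a cyclic cover. Our main result (Theorem~\ref{th:main} and Corollary~\ref{cor:finite}) is that \emph{the quadratic differentials with maximally degenerate $H^1_-$ form three explicit families, in $\cQ(2,2,2,2)$, $\cQ(6,2,2,2)$ and $\cQ(4,1,1,1,1)$, and finitely many Teichm\"uller curves}. That the families are degenerate is a standard symmetry argument. The content of the theorem is the converse, which settles the question on larger suborbifolds in all strata. We then prove (Theorem~\ref{th:curves}) the sharp bounds five, six and four for the genus, the number of odd singularities and the number of poles. We also show that $M_3(3,1,1,1)$ and $M_5(2,1,1,1)$ are the only examples without a zero of even order. We do not determine the finite exceptional set in general; it is not contained in \eqref{eq:list}.

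The proofs use the fact that the periods of the non-tautological forms stay constant when a family of parallel cylinders is stretched. We expand these periods in flat coordinates. The first terms restrict the cylinder decompositions to three types. If the orbit is not closed, the moduli of the cylinders are usually incommensurable, and the expansion splits into enough separate identities to identify the surface. No computer calculation is used.

\smallskip\noindent
\textbf{Additional bibliographic remarks.}
Lemmas \ref{lm:torus}--\ref{lm:sum} adapt to $H^1_-$ arguments given for Abelian differentials in \cite{Mo,Au1}. The expansion of periods is due to A.~Yamada \cite{Ya} and, for several nodes, to X.~Hu and C.~Norton \cite{HN}. The idea of using its shortest terms as an obstruction to zero exponents comes from \cite{AN} and from the paper \cite{ABN} of D.~Aulicino, F.~Benirschke and C.~Norton. The invariant bundle $H^1_+$ behaves differently: J.~Grivaux and P.~Hubert \cite{GH} constructed loci of arbitrarily large dimension on which all its exponents vanish.

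\subsection{Reader's guide}
The three families are defined in Section~\ref{ss:families}. The statements of Section~\ref{s:main} can be read right after it. The rest of Section~\ref{s:flat} represents a degenerate surface as a cover of a pillow and bounds the degree of this cover. Section~\ref{s:cusp} analyzes one periodic direction. In Section~\ref{s:main} we compare different directions and prove the main results. Two computations are postponed to Appendices \ref{a:ring} and \ref{a:handles}.

\section{Flat structure of a degenerate surface}\label{s:flat}

\subsection{Degenerate surfaces}
Let $q$ be a quadratic differential with at most simple poles on a closed Riemann surface $X$ of genus $g$. We assume that $q$ is not a square, and we do not mark regular points. Let $n$ be the number of singularities of odd order, poles included. Let $Y\to X$ be the canonical double cover, $\sigma$ its involution, and $\omega$ a square root of $q$ on $Y$. The anti-invariant holomorphic $1$-forms on $Y$ form a space of dimension
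\[
h=g_{\mathit{eff}}=g-1+n/2 .
\]
Let $W$ be the Hodge-orthogonal complement of $\omega$ in this space.

By \cite{EMM}, the closure of an $\SL$-orbit is an affine submanifold and supports a canonical ergodic probability measure. Moreover, every closed invariant subset of a stratum is a finite union of orbit closures. Let $1=\lambda_1^-\ge\dots\ge\lambda_h^-\ge0$ be the exponents of $H^1_-$ for the orbit closure of $(X,q)$. We call $(X,q)$ \emph{degenerate} if $h\ge2$ and $\lambda_2^-=0$.

By the Kontsevich--Forni formula \cite{Fo1,FMZ2}, the sum $\lambda^-_2+\dots+\lambda^-_h$ is the mean of the squared norm of the second fundamental form of $W$ along Teichm\"uller discs. Hence a surface with $h\ge2$ is degenerate if and only if \emph{the subspace $W\subset H^1(Y,\C)$ is constant along its $\GL$-orbit}. The degenerate surfaces form a closed invariant subset of each stratum.

\subsection{Cyclic covers with a fifth branch point}\label{ss:families}
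Denote by $M_N(a_1,\dots,a_4;a_5)$ the family of surfaces
\[
w^N=\prod_{i=1}^5(z-z_i)^{a_i},\qquad q=\frac{c_0\,(dz)^2}{(z-z_1)(z-z_2)(z-z_3)(z-z_4)},
\]
where the $z_i$ are distinct and $c_0\ne0$. Omitting $z_5$ gives the covers of \eqref{eq:list}.

\begin{proposition}\label{pr:families}
The following families are closed, $\GL$-invariant, of complex dimension three, and consist of degenerate surfaces:
\[
\begin{array}{lll}
M_4(1,1,2,2;2)\subset\cQ(2,2,2,2),& g=3,&h=2;\\
M_4(1,1,1,2;3)\subset\cQ(6,2,2,2),& g=4,&h=3;\\
M_3(1,1,1,1;2)\subset\cQ(4,1,1,1,1),& g=3,&h=4.
\end{array}
\]
\end{proposition}

\begin{proof}
Each family consists of all covers of a fixed type of surfaces in $\cQ(0,-1^4)$. It is closed, because a short saddle connection on the base produces one on the cover. The space $H^1_-$ splits into eigenspaces of the deck group, indexed by $j\in\Z/N\Z$. Put $\mu_i=ja_i/N+1/2$ for $i\le4$, and $\mu_5=ja_5/N$. By the Chevalley--Weil formula (see \cite{Mc}), the two Hodge numbers of the $j$th eigenspace are $\sum\{\mu_i\}-1$ and $\sum\{-\mu_i\}-1$, where braces denote fractional parts. For $j=0$ the eigenspace is spanned by $\omega,\bar\omega$. For $j\neq0$ the vector $\mu$ is, up to sign and modulo $1$, one of
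\[
(\tfrac14,\tfrac14,0,0,\tfrac12),\ (0,0,\tfrac12,\tfrac12,0),\ (\tfrac14,\tfrac14,\tfrac14,0,\tfrac14),\ (0,0,0,\tfrac12,\tfrac12),\ (\tfrac16,\tfrac16,\tfrac16,\tfrac16,\tfrac13).
\]
In each case one Hodge number vanishes. So $W$ is a sum of full eigenspaces, and it is constant.
\end{proof}

\subsection{The pillow and the singularity pattern}
From now on $(X,q)$ is degenerate.

\begin{lemma}\label{lm:torus}
The forms in $W$ have zero periods along the core curves of all cylinders of $Y$. The periods of $\omega$ form a lattice $\Lambda$.
\end{lemma}

\begin{proof}
If $\gamma$ is the core curve of a cylinder of modulus $\mu$ and $\alpha\in W$, then $\mu|\int_\gamma\alpha|^2\le\|\alpha\|^2$. Along the orbit the class of $\alpha$ stays holomorphic, so its norm is constant, while $\mu$ is unbounded. Hence $\int_\gamma\alpha=0$. The integral class $\gamma-\sigma\gamma$ is therefore Poincar\'e dual to an element of the plane spanned by $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$. There are cylinders in two different directions \cite{Ma}, so this plane is rational.
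\end{proof}

Integration of $\omega$ gives a map $Y\to E=\C/\Lambda$, which we normalize so that $\sigma$ covers $-1$. Let $d$ be its degree. Then $X$ is a cover of degree $d$ of the \emph{pillow} $E/\pm$, whose four \emph{corners} are the $2$-torsion points. A point of ramification index $e$ is a singularity of order $e-2$ if it lies over a corner, and of order $2e-2$ otherwise. Let $\cB$ be the set of branch points other than corners; we represent each of them by a point of $E$. We call $(X,q)$ \emph{arithmetic} if all points of $\cB$ are torsion points. In that case its orbit contains a square-tiled surface and defines a Teichm\"uller curve.

To a singularity of order $m$ we assign a \emph{weight} and a number $\varepsilon(m)$:
\[
\begin{array}{lll}
m\text{ even:}&\text{weight }m,&\varepsilon(m)=2-4/(m+2);\\
m\text{ odd:}&\text{weight }m+2,&\varepsilon(m)=2/(m+2).
\end{array}
\]
The total weight is $4h$. The weight of a point of the pillow is the total weight of the singularities over it. For a corner it has the parity of $d$.

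\subsection{Combinatorics of cylinder decompositions}
By a \emph{direction} we mean a primitive character $\theta\colon E\to\R/\Z$. It defines the \emph{height} $|\theta|\in[0,\frac12]$ on the pillow and on $X$. When studying one direction we assume that $\Lambda=\Z[i]$ and that $\theta$ is the imaginary part.

The surface $X$ decomposes into horizontal cylinders. Take a connected component of the union of the horizontal saddle connections, and attach half-infinite cylinders to it. We call the resulting punctured Riemann surface $Z$ a \emph{part}. The parts are the vertices, and the cylinders are the edges, of a graph $\Gamma$. A part is \emph{orientable} if $q$ is a square on it. Let $Y_Z$ be the compactified double cover of $Z$, let $W_Z$ be its space of anti-invariant holomorphic forms, and put $h_Z=\dim W_Z$. For an orientable part, $W_Z$ is the space of holomorphic forms on the compactification of $Z$.

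A part with $\nu$ punctures has weight $4h_Z+2\nu-4$ if it is orientable, and $4h_Z+2\nu$ otherwise. An orientable part has $\nu\ge2$. If $\nu=2$ we call it \emph{inner}; an inner part has positive genus, since it contains a zero. A \emph{loop} based at a part is a cycle of $\Gamma$ whose other vertices are inner.

\begin{lemma}\label{lm:graph}
We have $\sum_Zh_Z=h-1$, and $\Gamma$ has one of the following forms.
\begin{itemize}
\item A \emph{ring}: a loop based at a non-orientable part.
\item A \emph{chain} through inner parts, each extremity of which is either a non-orientable part with one puncture, or an orientable part carrying a loop. The chain may reduce to one orientable part carrying two loops.
\end{itemize}
The height maps $\Gamma$ onto $[0,\frac12]$ by folding each loop at its midpoint, with no other identifications. The midpoints and the non-orientable parts have height $0$ or $\frac12$. The cylinders have width $d$ in the chain and $d/2$ in the loops.
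\end{lemma}

\begin{proof}
Let $\Gamma_Y$ be the corresponding graph for $Y$. The anti-invariant part of $H^1(\Gamma_Y)$ is spanned by the duals of the classes $\gamma-\sigma\gamma$. These lie in the plane found in Lemma~\ref{lm:torus} and have real periods, so they span a line. Taking the anti-invariant Euler characteristic, we see that the number of cylinders exceeds the number of orientable parts by one. Adding the weights gives $\sum h_Z=h-1$. Adding the valences gives
\[
\sum_{Z\text{ orientable}}(\nu_Z-2)+\sum_{Z\text{ non-orientable}}\nu_Z=2 .
\]
The edges of $\Gamma_Y$, oriented upwards and weighted by the widths, form an anti-invariant cycle. It has full support and is unique up to scale. Hence every cycle of $\Gamma$ through orientable parts reverses the sign of $\omega$: otherwise it would be all of $\Gamma$, and $q$ would be a square. This excludes two trivalent parts joined by three paths, and leaves the graphs listed.

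An inner part has one cylinder below it and one above it, of equal widths. A loop based at an orientable part reverses the sign, so it leaves its base twice on the same side. Folding the loops thus maps $\Gamma$ onto a segment of some length $H$. This map lifts to a primitive $Y\to\R/2H\Z$ of $\operatorname{Im}\omega$, which is surjective on homology. So $2H=1$. Finally, the widths at any given height add up to $d$.
\end{proof}

\subsection{Sum of the Lyapunov exponents}
We use the following formula from \cite{EKZ}, see also \cite[\S3.1]{FMZ}. For a square-tiled surface with singularities of orders $m_i$,
\[
1+\lambda_2^-+\dots+\lambda^-_h=\frac1{24}\sum_i\frac{m_i(m_i+4)}{m_i+2}+\frac14\sum_{m_i\text{ odd}}\frac1{m_i+2}+\overline M .
\]
Here $\overline M$ is the sum of the moduli of the horizontal cylinders, averaged over the $\mathrm{PSL}(2,\Z)$-orbit.

\begin{lemma}\label{lm:sum}
Put $\delta=24-4h-\sum_i\varepsilon(m_i)$. Then $12\le d\delta\le48$, and in particular $h\le5$. If $d$ is odd, then $d\delta=12$. If some cylinder has width $d$, then $d\delta<48$.
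\end{lemma}

\begin{proof}
In the arithmetic case the formula says that $\delta=24\overline M$. If the loops cover a fraction $r$ of $[0,\frac12]$, the sum of the moduli is $(1+3r)/2d$. For odd $d$ there are no loops. This proves the lemma in the arithmetic case.

In general, the orbit closure of a torus cover is defined over $\mathbb Q$ in period coordinates \cite{Wr}, so arithmetic surfaces are dense in it. The rational plane of Lemma~\ref{lm:torus} is locally constant on it. A nearby arithmetic surface therefore has the same $d$, and it retains any given cylinder.
\end{proof}

\section{Periods near a cusp}\label{s:cusp}

\subsection{Expansion of the periods}
Fix a direction. Choose a lift to $Y_Z$ of each puncture $P$ of each part $Z$, in one and the same sheet if $Z$ is orientable. A \emph{flat coordinate} $\zeta=\zeta_P$ is one in which $\omega$ is a multiple of $d\zeta/\zeta$. It is unique up to scale. For a function $\beta$, or for the primitive of a form $\beta$, we write $\beta_j(P)$ for the coefficient of $\zeta^j$. The least $j\ge1$ with $\beta_j(P)\ne0$ is the \emph{order} of $\beta$ at $P$. Thus a nonvanishing holomorphic form has order $1$. We call $P$ \emph{active} if $W_Z$ contains a form of order $1$ at $P$. All punctures of an orientable part of positive genus are active.

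Stretch the surface vertically by the factor $-\log t/2\pi$. The result is obtained from the parts by the gluings $\zeta_P\zeta_Q=s_e$, where $P,Q$ are the punctures joined by the cylinder $e$. Here $s_e=c_et^{\mu_e}$, where $\mu_e$ is the modulus of $e$ and $c_e\neq0$. We define two operators.
\begin{itemize}
\item $S$ sends $\zeta_P^j$ to the polar part $\pm s_e^j\zeta_Q^{-j}$. The sign is $+$ when the chosen lifts of $P$ and $Q$ are glued together.
\item $G$ sends a polar part on $Z$ to the positive parts, at all punctures of $Z$, of the anti-invariant Abelian integral with this polar part and with zero $A$-periods. The $A$-cycles are a fixed Lagrangian subspace of $H_1^-(Y_Z,\R)$.
\end{itemize}
Let $G_{ij}(P,Q)$ be the coefficient of $\zeta_Q^j$ in $G\zeta_P^{-i}$. Polar parts pair with forms by $\langle\zeta_P^{-j},\beta\rangle=j\beta_j(P)$. A polar part belongs to an anti-invariant meromorphic function if and only if it pairs to zero with $W_Z$. In that case $G$ is read off from this function.

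\begin{lemma}\label{lm:series}
For all $\alpha,\beta\in\bigoplus_ZW_Z$ and all small $t$,
\[
\Pi(\alpha,\beta):=\langle S\alpha+SGS\alpha+SGSGS\alpha+\cdots,\ \beta\rangle=0 .
\]
\end{lemma}

\begin{proof}
A class in $W$ is represented for each $t$ by a holomorphic form $\alpha(t)$ with zero periods on the core curves. Let $p(t)$ be the collection of the negative parts of the Laurent series of its primitive, in the annuli around the punctures. On $Y_Z$, subtract the differential with polar part $p(t)$ and zero $A$-periods. There remains a form $\alpha_Z\in W_Z$, which is independent of $t$ because its $A$-periods are.

With $\alpha=(\alpha_Z)$, the gluing reads $p=S(\alpha+Gp)$. In the $L^2$ norm on fixed small circles, $G$ is bounded and $S$ tends to zero with $t$. Hence $p=\sum_{j\ge0}(SG)^jS\alpha$. In particular the map $W\to\bigoplus W_Z$ is injective, and it is bijective by Lemma~\ref{lm:graph}. By the bilinear relations, $\langle p(t),\beta\rangle$ is a fixed linear combination of periods of the forms $\alpha(t)-\alpha_Z$. So it is constant, and it tends to zero with $t$.
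\end{proof}

The terms of $\Pi(\alpha,\beta)$ correspond to walks in $\Gamma$ from the part of $\alpha$ to that of $\beta$, each step carrying a \emph{mode} $j\ge1$. A term is a constant times $t^\ell$, where $\ell=\sum j\mu_e$ is its \emph{length}. By Lemma~\ref{lm:series}, \emph{the terms of each length add up to zero}. Since $S$ and $G$ are symmetric for the pairing, a walk and its reverse contribute equally to $\Pi(\alpha,\alpha)$.

\begin{lemma}\label{lm:edge}
If a cylinder joins active punctures of two different parts, then it lies in a loop, and its height is at least half the total height of the loop.
\end{lemma}

\begin{proof}
Otherwise $\pm s_e\alpha_1(P)\beta_1(Q)$ is the only shortest term of $\Pi(\alpha,\beta)$.
\end{proof}

\subsection{Caps and handles}\label{ss:caps}
Let $P$ be an inactive puncture of a non-orientable part $Z$, and put $k=h_Z$. There is an anti-invariant function $x=\zeta^{-1}+\cdots$ of degree two on $Y_Z$. Let $\iota$ be the product of $\sigma$ with the involution exchanging the sheets of $x$. The latter acts by $-1$ on holomorphic forms, so $W_Z$ is the space of $\iota$-invariant ones. Thus
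\begin{equation}\label{eq:cap}
Y_Z/\iota:\ y^2=p(U),\quad U=x^2,\qquad W_Z=\{r(U)\,dU/y:\ \deg r<k\},
\end{equation}
where $p$ is squarefree of degree $2k+2$. The orders at $P$ of these forms are $2,4,\dots,2k$. Both $x$ and $y$ vanish at the fixed points of $\sigma$. So $Z$ has at most two odd singularities, and none if $p(0)\ne0$.

If $P$ is the only puncture, we call $Z$ a \emph{cap of rank $k$}. The trace of $\omega$ on the $x$-sphere then vanishes. So $\iota^*\omega=\omega$ and $\iota^*\zeta=-\zeta$, and the primitives of the forms in $W_Z$ are series in $\zeta^2$.

For a cap of rank zero, $\omega$ is a multiple of $dU/y$. After scaling,
\begin{equation}\label{eq:cap0}
x=\zeta^{-1}(1+c\zeta^2+\zeta^4)^{1/2},\qquad y=\zeta^{-2}-\zeta^2,
\end{equation}
and all $\zeta^{-2j}-\zeta^{2j}$ are anti-invariant functions. Hence $G_{11}=c/2$, and $G_{jj}\ne0$ for even $j$. If $c=0$, then $G_{1j}\neq0$ for $j\equiv3\pmod4$. In that case $p(0)\ne0$, so the only singularity of the cap is a double zero.

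\begin{lemma}\label{lm:cap0}
Let a puncture $Q$ be joined to a cap of rank zero. Let $V$ be an $r$-dimensional space of positive series at $Q$ containing one of order $1$. Suppose that the terms of $\Pi$ which use only this cylinder add up to zero on $V\times V$. Then $c=0$, and some nonzero element of $V$ has order at least $4r-3$.
\end{lemma}

\begin{proof}
For elements of orders $i,j$, the only shortest term is a nonzero multiple of $G_{ij}$. So $c=0$, and all $r$ orders occurring in $V$ are congruent to $1$ modulo $4$.
\end{proof}

A \emph{handle} is a loop based at an orientable part, with the base removed. It has \emph{rank zero} if it is a single cylinder.

Call an orientable part \emph{transparent} if $\omega$ is a multiple of $df/f$ on it, with $f$ of degree two. By Lemma~\ref{lm:graph}, an orientable part of genus zero is transparent. It is either a sphere carrying two handles, or a \emph{pair of pants} carrying one. On a pair of pants we can take $f=u^2-1$. At the puncture $u=\infty$ we then have
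\begin{equation}\label{eq:pants}
u=(\zeta^{-2}+1)^{1/2}=\zeta^{-1}+\tfrac12\zeta-\tfrac18\zeta^3+\cdots .
\end{equation}

\begin{lemma}\label{lm:handle}
A handle which is not a single cylinder contains exactly one part $Z$, at its midpoint. This part is a curve $y^2=p(U)$ of some genus $k\ge1$, called the rank, punctured at its two points at infinity. The flat coordinates at the two punctures $P,P'$ of the base can be scaled so that $S\alpha$ is the same series at both, for all $\alpha\in W_Z$. If the base is a sphere, both coordinates can be taken equal to $f$ or both to $1/f$.
\end{lemma}

\begin{proof}
Suppose that the base has positive genus. Lemma~\ref{lm:edge} gives the first assertion. Let $Q,Q'$ be the punctures of $Z$. The shortest terms between $Z$ and the base show that the functionals $\alpha_1(Q)$ and $\alpha_1(Q')$ on $W_Z$ are proportional.

Suppose that the base is a sphere, with $f(P)=f(P')=0$. Choose a coordinate $u$ such that $f$ is even and $u=\pm1$ at $P,P'$. Put $w=u^2-1$, so that $1/w$ is an affine function of $1/f$. We have $u/w=\pm(w^{-1}+\frac12-\frac18w+\cdots)$. Hence, in the coordinate $f$,
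\[
G_{11}(P,P)=G_{11}(P',P')=-G_{11}(P,P')\ne0 .
\]
Let $Z$ be the part of the handle nearest to the base, and let $\alpha\in W_Z$ be generic. If $Z$ is not at the midpoint, then by Lemma~\ref{lm:edge} the walk to the base and back is the only shortest term of $\Pi(\alpha,\alpha)$, which is impossible. So $Z$ is at the midpoint and is the only part. The shortest terms now say that $S\alpha$ has the same coefficient of $1/f$ at $P$ and $P'$. Again $\alpha_1(Q)$ and $\alpha_1(Q')$ are proportional.

In both cases Riemann--Roch gives a function $U$ of degree two with poles $Q,Q'$. Its involution reverses $\omega$ and all $\alpha\in W_Z$. In flat coordinates exchanged by this involution, $\alpha$ has opposite expansions at $Q$ and $Q'$. Scale $\zeta_P,\zeta_{P'}$ so that the two gluing parameters agree. Since the loop reverses the sign, $S\alpha$ is the same at $P$ and $P'$. The relative scale is determined by the first coefficient, which gives the last assertion.
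\end{proof}

Caps and handles will be called \emph{ends}. At a puncture of a cylinder of the chain put $\xi=\zeta^2$, and call the series in $\xi$ \emph{even}. At the two base punctures of a handle put $\xi=\zeta$, scaled as in Lemma~\ref{lm:handle}. There, call a pair of series \emph{even} if they are equal, and \emph{odd} if they are opposite. An end of rank $k$ carries forms $\alpha^{(1)},\dots,\alpha^{(k)}$ such that $S\alpha^{(j)}$ is even and its shortest term is a nonzero multiple of $\xi^{-j}$.

On a transparent part, the even polar part $\xi^{-j}$ on one side belongs to a power of $f$. So $G$ sends it to zero on that side, and to a nonzero multiple of $\xi^j$ on the other. In other words, even series cross a transparent part without reflection.

\begin{lemma}\label{lm:transparent}
If $\Gamma$ has two ends, one of positive rank, then the parts between them are not all transparent.
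\end{lemma}

\begin{proof}
Suppose that they are. A nonzero term starting from $\alpha^{(1)}$ must then first travel to the other end. If that end has positive rank, $\xi^{-1}$ pairs nontrivially with its first form. If it has rank zero, it sends back a nonzero multiple of $\xi^{-1}$, by \eqref{eq:cap0} or by the definition of $S$. This returns to pair nontrivially with $\alpha^{(1)}$. In both cases the shortest terms do not cancel.
\end{proof}

\begin{lemma}\label{lm:wp}
Let an inner part of genus one have punctures $P,Q$ and holomorphic form $\beta$. Suppose that it carries a function $u$ whose only polar part is $\zeta_P^{-2}$, and that $(u_1(P),u_1(Q))$ is a multiple of $(\beta_1(P),\beta_1(Q))$. Then the part is transparent.
\end{lemma}

\begin{proof}
Write $\beta=dw$ with $w(P)=0$. We may assume that $u=\wp(w)-\wp(Q)$ and $\zeta=w+O(w^3)$. This determines $\omega$:
\[
-2\,\frac{d\zeta}\zeta=\frac{du}u+\wp'(Q)\frac{dw}u,\qquad\text{so that}\qquad u=\zeta^{-2}-\tfrac13\wp'(Q)\zeta+\cdots .
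\]
The hypothesis reads $-\frac13\wp'(Q)=\wp'(Q)$. Hence $\wp'(Q)=0$.
\end{proof}

\subsection{The three types of directions}

\begin{proposition}\label{pr:types}
Every direction has one of the following types.
\begin{itemize}
\item[I.] A ring.
\item[II.] A cap joined to the active puncture of a non-orientable part $C$.
\item[III.] An orientable part $C$ of positive genus, the \emph{core}, joined on each side to a cap, to a handle, or to a pair of pants carrying a handle.
\end{itemize}
In type III, suppose that one side has a pair of pants whose height differs by $\rho$ from that of the core. If the other side also has one, it is at the same distance $\rho$. If not, the heights on the other side fill an interval of length at most $\rho$.
\end{proposition}

\begin{proof}
Suppose that $\Gamma$ is not a ring. By Lemma~\ref{lm:edge}, at most one part of the chain has active punctures. The other parts of the chain are caps or spheres. If there is no active part, some end has positive rank because $h\ge2$, and this contradicts Lemma~\ref{lm:transparent}. Let $C$ be the active part.

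By \eqref{eq:pants}, a pair of pants at distance $\rho$ from $C$ contributes a nonzero term of length $2\rho/d$ to $\Pi(\beta,\beta)$, for generic $\beta\in W_C$. All other walks entering that side are longer. So $C$ must have a second side, containing a walk of the same length. This gives all the assertions.
\end{proof}

In types II and III, consider an end of rank $k$. The shortest terms of $\Pi(\alpha^{(j)},\beta)$ show that $\xi^{-j}$ pairs to zero with $W_C$. Hence \emph{$C$ carries functions $u^{(1)},\dots,u^{(k)}$ with polar parts $\xi^{-1},\dots,\xi^{-k}$ on the side of this end}. In type II they are anti-invariant functions on $Y_C$. We write $u=u^{(1)}$.

\subsection{Parts at irrational heights}

\begin{proposition}\label{pr:ring}
All parts of a ring have rational heights.
\end{proposition}

The proof is given in Appendix~\ref{a:ring}.

\begin{proposition}\label{pr:core}
Consider a direction of type III without pairs of pants, in which the core has irrational height. Then the core has genus one, and one of the following holds.
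\begin{itemize}
\item[(a)] The ends are caps of rank zero. Then $h=2$, $n=0$ and $d=2$.
\item[(b)] The ends are a handle of rank one and a cap of rank zero. Then $h=3$, the core contains a single zero, of order $6$, and $4$ divides $d$.
\item[(c)] The ends are caps of rank one. Then $h=4$.
\end{itemize}
\end{proposition}

\begin{proof}
The moduli on the two sides of the core $C$ are incommensurable. We may therefore group the terms of $\Pi$ by the length spent on each side. Let $k$ be the rank of the first end, and let $V$ be the span of $W_C$ and $du^{(1)},\dots,du^{(k)}$. Let $\Pi'$ be the part of $\Pi$ which uses only the second side. Keep in $\Pi(\beta,\beta')$, $\Pi(\alpha^{(i)},\beta)$ and $\Pi(\alpha^{(i)},\alpha^{(j)})$ the terms of least length on the first side. We obtain
\begin{equation}\label{eq:V}
\Pi'=0\quad\text{on }V\times V .
\end{equation}

\emph{Suppose that the second end has rank zero.} It is not a handle, since $\beta_1(Q)\beta_1(Q')\neq0$ for generic $\beta$. So it is a cap, attached at a puncture $Q$. By Lemma~\ref{lm:cap0}, some form $\gamma\in V$ has a zero of multiplicity at least $4(h_C+k-1)$ at $Q$.

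If $k=0$, then $\gamma$ has $2h_C-2$ zeroes, so $h_C=1$. By symmetry both ends are caps with $c=0$. Thus $h=2$ and $n=0$, and $d$ is even. Since $\varepsilon(m)\le m/2$ for even $m$, we have $\delta\ge12$. Lemma~\ref{lm:sum} gives $d<4$. This is case (a).

If $k\ge1$, then $\gamma$ has at most $2h_C+2k-1$ zeroes when the first end is a cap, and at most $2h_C+2k$ when it is a handle. So $h_C=k=1$, and the first end is a handle, attached at $P,P'$. Let $\beta$ span $W_C$ and put $y=du/\beta$. Then $y^2$ is a squarefree quartic in $u$, and $y-y(Q)$ has divisor $4Q-2P-2P'$. It follows that $y(Q)\ne0$. After normalization, $y^2=1+u^4$ and $Q=(0,1)$.

The forms $\omega$ and $\pm\frac d4\cdot\frac1{2\pi i}\frac{dy}{y-1}$ have the same residues, and both have real periods on $C$. So they are equal. Their only zero is a triple one, at $(0,-1)$. As $y-1$ is not a proper power, $d/4$ is a period of $\omega$, hence an integer. This is case (b).

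\emph{Suppose that both ends have positive rank.} Let $u,v$ be the functions of degree two on $C$ given by the first and the second end. The shortest terms from the first end to itself and to the second end give the following.
\begin{itemize}
\item[(R)] On the first side, the even part of $u$ has no term in $\xi$.
\item[(T)] On the second side, the even part of each $u^{(j)}$ has no term in $\xi$.
\end{itemize}
By (T), $u$ is not a M\"obius function of $v$. So $C$ has genus one.

Let both ends be caps, attached at $P$ and $Q$. Then $u$ is a local coordinate at $Q$. If $k\ge2$, then $u^2$ is a combination of $1,u,u^{(2)}$, since no function on a torus has just one simple pole. The function $(u-u(Q))^2$ then contradicts (T). So $k=1$, and by symmetry we are in case (c).

Let the first end be a cap, attached at $P$, and the second a handle, attached at $Q_\pm$. Since $u$ is not a M\"obius function of $v$, an affine change makes $u(Q_\pm)=\pm1$. Let $w$ be a uniformizing coordinate centered at $P$, so that $\zeta=w+O(w^3)$. The part of $\omega$ invariant under $w\mapsto-w$ is a multiple of $d\log(u^2-1)$. The anti-invariant part has a primitive $b\zeta^3+O(\zeta^5)$. Scaling $\zeta$, we get $u^2-1=\zeta^{-4}(1+b'\zeta^3+O(\zeta^5))$. Thus $u=\zeta^{-2}+\frac12b'\zeta+\frac12\zeta^2+\cdots$, contrary to (R).

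The case of two handles is excluded in Appendix~\ref{a:handles}.
\end{proof}

\section{Degenerate Lyapunov spectrum}\label{s:main}

\subsection{Orbits which are not closed}

\begin{theorem}\label{th:main}
A degenerate surface either generates an arithmetic Teichm\"uller curve or belongs to one of the families
\[
M_4(1,1,2,2;2),\qquad M_4(1,1,1,2;3),\qquad M_3(1,1,1,1;2).
\]
\end{theorem}

\begin{proof}
Suppose that $\cB$ contains a non-torsion point. Call a direction $\theta$ \emph{generic} if it takes irrational values at all non-torsion points of the form $x\pm x'$ with $x,x'\in\cB$, where $x=x'$ is allowed. Only finitely many directions are not generic. By Propositions \ref{pr:types} and \ref{pr:ring}, a generic direction has type III.

\smallskip
\emph{Step 1. If a generic direction has a pair of pants, it has two of them, at irrational heights, and the core has height $\frac14$.}

Complete $\theta$ to a basis by a generic $\theta'$, and put $\theta_j=\theta+jN\theta'$. Take $N$ sufficiently divisible. Then the generic $\theta_j$ all have the same coincidences among the heights of the points of $\cB$ and the heights $0,\frac12$. Pairs of pants have weight $2$, and the core has weight at least $4$. So the same points of $\cB$ give the pants and the core for all these directions.

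We may also assume that the vectors $(jN\theta'(x))_{x\in\cB}$ are dense in a connected subtorus. Choose a dense one-parameter subgroup $(\ell_x\tau)_{x\in\cB}$ of it. The relations of Proposition~\ref{pr:types} are closed, so they hold for the functions $H_x(\tau)=|\theta(x)+\ell_x\tau|$, for all $\tau\in\R$. The function $H_x$ is constant if $x$ is a torsion point, and it maps onto $[0,\frac12]$ otherwise. Let $c$ be a branch point under the core.

Suppose that there is just one pair of pants, over $a$. For each $\tau$, either $H_a\ge2H_c$ or $H_a\le2H_c-\frac12$. By connectedness one of the two always holds, and by symmetry we may take the first. Then $H_c\le\frac14$, so $H_c$ is a positive constant. Hence $H_a$ never vanishes and is constant too. All heights are then rational, a contradiction.

So there are two pairs of pants, over $a$ and $b$, and $H_a+H_b=2H_c$. Suppose that $H_c$ is not constant. At a zero of $H_c$ all three functions vanish, which gives $|\ell_a|+|\ell_b|=2|\ell_c|$. At the next maximum of $H_c$ all three equal $\frac12$, which gives $|\ell_a|,|\ell_b|\ge|\ell_c|$. Thus $H_a=H_c$ identically, which is false at $\tau=0$. So $H_c$ is constant, $H_a$ and $H_b$ map onto $[0,\frac12]$, and $H_c=\frac14$.

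\smallskip
\emph{Step 2. Some generic direction has pairs of pants.}

By Step 1, $a$ and $b$ are the only non-torsion points of $\cB$, and each has weight $2$. After changing the sign of $b$ if necessary, $e=b-a$ satisfies $\theta(e)=\frac12$, so $e$ is a torsion point. Take a generic direction vanishing at $e$. There $a$ and $b$ have the same height, so there are no pants and the core has weight $4$. We are in case (a) or (c) of Proposition~\ref{pr:core}.

We exclude case (c), where $h=4$. Return to the direction $\theta$ with pants. The heights $\rho$ and $\frac14-\rho$ are incommensurable. Scale the coordinates at the punctures $P,Q$ of the core so that the two gluing parameters agree. By \eqref{eq:pants}, the shortest terms give
\begin{equation}\label{eq:iso}
\beta_1(P)\gamma_1(P)+\beta_1(Q)\gamma_1(Q)=0\qquad(\beta,\gamma\in W_C).
\end{equation}
So $P+Q$ is a fiber of a function of degree two. Its involution reverses $\omega$ and takes $\zeta_Q$ to $\pm i\zeta_P$. If $h_C=3$, choose $\beta,\gamma$ of orders $1,3$ at these punctures. The two shortest terms of $\Pi(\beta,\gamma)$ are nonzero by \eqref{eq:pants}, and they are equal because $i^4=1$. This is a contradiction.

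If $h_C<3$, some end has positive rank, say on the side of $P$. Its function $u$ gives a second pencil of degree two, so $h_C=1$. Consider the terms of $\Pi(\alpha^{(1)},\beta)$ which reach the core by the shortest route and then make one excursion in mode $1$ to a pair of pants. By incommensurability they cancel among themselves, so \eqref{eq:iso} holds with $\gamma=du$. The core is transparent by Lemma~\ref{lm:wp}, contrary to Lemma~\ref{lm:transparent}.

Thus we are in case (a). The surface $X$ is a double cover of the pillow, branched at the corners and at four points $a,b,c,c'$. Every generic direction with $\theta(e)\ne0$ separates $a$ from $b$, so it has pants. By Step 1 it satisfies $\theta(e)=\theta(2c)=\theta(2c')=\frac12$. Hence $2e=0$ and $2c=2c'=e$.

Choose a coordinate $x$ on the pillow in which the translation by $e$ is $x\mapsto-x$. Its fixed points $0,\infty$ are $c,c'$. So
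\[
X:\ w^2=x(x^2-z_3)(x^2-z_4)(x^2-z_5),\qquad q=\frac{c_0\,(dx)^2}{(x^2-z_3)(x^2-z_4)} .
\]
Putting $z=x^2$ shows that $(X,q)\in M_4(1,1,2,2;2)$, with $z_1=0$ and $z_2=\infty$.

\smallskip
\emph{Step 3. No generic direction has a pair of pants.}

Let $x\in\cB$ be a non-torsion point. If $x'$ is another point of $\cB$, at most one of the nonzero points $2x'$, $x+x'$, $x-x'$ is a torsion point. Some generic direction then gives $x$ and $x'$ different heights in $(0,\frac12)$, which requires a pair of pants. So $\cB=\{x\}$. This excludes case (a), where $\cB$ has four points. According to the value of $h$, either all generic directions are in case (b), or all are in case (c).

The two ends divide the corners into two pairs, and each of the three such divisions occurs for a generic direction. Represent the pillow by two squares with sides in generic directions. Let $g_1,\dots,g_4$ be the monodromies around the corners in cyclic order, based in the square not containing $x$. Then $g_ig_{i+1}$ is the monodromy of a closed geodesic next to a side, and $g_5=(g_1g_2g_3g_4)^{-1}$ is the monodromy around $x$.

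In case (b) the corners have even weights, and every division into pairs has weights $4$ and $2$. So the weights are $2,2,2,0$, and we number the corners in this order. Any two of the first three corners lie under a handle in some direction, so each of them carries a double zero. Thus $q\in\cQ(6,2,2,2)$ and $\delta=15/2$. By Lemma~\ref{lm:sum}, $d\le6$, so $d=4$.

Now $g_1,g_2,g_3,g_5$ are $4$-cycles, while $g_1g_2$, $g_2g_3$ and $g_4$ have type $(2,2)$. Two $4$-cycles in $\mathfrak S_4$ whose product has type $(2,2)$ are equal. So $g_1=g_2=g_3$, and then $g_4=g_1^2$ and $g_5=g_1^3$. This is $M_4(1,1,1,2;3)$.

In case (c) every pair of corners has weight $6$. So each corner has weight $3$, and $d$ is odd. A cap has at most two odd singularities. Hence each corner carries either a simple zero, or a pole and a double zero, and contributes $\frac23$ or $3$ to $\sum\varepsilon$. The point $x$ has weight $4$ and contributes $\frac43$ or $2$. The possible positive values of $\delta$ are $4,\frac{10}3,\frac53,1$. Since $d=12/\delta$ is an odd integer, $d=3$. Then $g_1,\dots,g_4$ and the products $g_1g_2,g_2g_3,g_3g_4$ are $3$-cycles, so $g_1=\dots=g_4$. This is $M_3(1,1,1,1;2)$.
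\end{proof}

\begin{corollary}\label{cor:finite}
The set of all degenerate surfaces, in all genera and all strata, is the union of the three families and of finitely many closed orbits of square-tiled surfaces. In particular, only finitely many degenerate orbits have a pole.
\end{corollary}

\begin{proof}
Since $h\le5$, only finitely many strata occur. In each of them the degenerate set is closed and invariant, so it is a finite union of orbit closures. Apply Theorem~\ref{th:main} and Proposition~\ref{pr:families}.
\end{proof}

Each family contains infinitely many Teichm\"uller curves, obtained by placing $z_5$ at torsion points. So exactly three strata contain infinitely many degenerate Teichm\"uller curves.

\subsection{Teichm\"uller curves}
We need some further information on types I and II.

\begin{lemma}\label{lm:small}
\textup{(1)} In type II, the part $C$ has at most four odd singularities. If the cap has rank zero, its singularity is a double zero and $h\le3$.

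\textup{(2)} If there is a ring, then $n\le4$. If there is a ring without inner parts, then $n\le2$ and $h=2$.

\textup{(3)} If all directions have type II, then $\cB$ is empty and $d$ is odd. The two corners under a cap of rank $k$ then carry the same singularities, of total weight $2k+1$ for each corner.
\end{lemma}

\begin{proof}
(1) Let $n_C$ be the number of odd singularities in $C$. If the cap has positive rank, the anti-invariant function $u$ has degree four on $Y_C$ and vanishes at the fixed points of $\sigma$. So $n_C\le4$. If the rank is zero, apply Lemma~\ref{lm:cap0} to $W_C$. The square of a form in $W_C$ descends to a quadratic differential with at most $4h_C-n_C$ zeroes. So $8h_C-8\le4h_C-n_C$. As $h_C\ge1$, this gives $h_C\le2$ and $n_C\le4$.

(2) Let $C$ be the base of the ring, with punctures $P,P'$. Suppose that there are inner parts and that $n>2$. Both punctures are active by Section~\ref{ss:caps}. By Lemma~\ref{lm:edge} there is one inner part, at the midpoint. The shortest terms show that $\beta_1(P)$ and $\beta_1(P')$ are proportional on $W_C$. This gives an anti-invariant function of degree four on $Y_C$, so $n\le4$.

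Suppose that there are no inner parts, and take the modulus as the unit of length. Length $1$ gives $\beta_1(P)\beta_1(P')=0$. So one puncture, say $P$, is inactive. Then $n\le2$ and \eqref{eq:cap} applies. Assume that $h_C\ge2$. Length $2$ says that $\beta_2(P)\beta_2(P')$ is a constant multiple of $\beta_1(P')^2$. Now $\beta_2(P)$ is a nonzero multiple of the top coefficient of $r$, while $\beta_1(P')$ is a multiple of $r(U(P'))$. Hence $\beta_2(P')=0$ on $W_C$.

It follows that $P'$ is active and that $U$ has order $2$ at $P'$. Also $x(P')\ne0$, since otherwise the function $1/x$ would make $P'$ inactive. So $x$ has order $2$ at $P'$, and $G_{12}(P,P')\neq0$. Let $\beta,\beta',\gamma$ correspond to $r=(U-U(P'))^j$ with $j=0,1,h_C-1$. Length $3$ in $\Pi(\beta',\gamma)$ gives $\gamma_3(P)=0$. Then length $3$ in $\Pi(\beta,\gamma)$ reduces to $\beta_1(P')G_{12}(P,P')\gamma_2(P)=0$, which is false. So $h_C=1$.

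(3) A point of $\cB$ would have height in $(0,\frac12)$ in some direction. So $\cB$ is empty, and every pair of corners has weight congruent to $2$ modulo $4$. Hence the weights of the corners are odd, and so is $d$. The involution $\iota$ of a cap is a horizontal translation by $d/2$, so it exchanges the two corners.
\end{proof}

\begin{theorem}\label{th:curves}
Let $(X,q)$ be degenerate.
\begin{enumerate}
\item The genus of $X$ is at most five.
\item There are at most six singularities of odd order. If there are six, $(X,q)$ lies in the orbit of $M_3(3,1,1,1)\in\cQ(1^3,-1^3)$. In particular, $q$ has at most four poles.
\item If $q$ has no zero of even order, $(X,q)$ lies in the orbit of $M_3(3,1,1,1)$ or of $M_5(2,1,1,1)$.
\end{enumerate}
\end{theorem}

The bounds are sharp by \eqref{eq:list}: the cover $M_8(4,2,1,1)$ has genus five, and $M_4(4,2,1,1)$ has four poles.

\begin{proof}
(1) Suppose that $g\ge6$. By Lemma~\ref{lm:sum}, $g=6$, $h=5$, $n=0$ and $\sum\varepsilon<4$. So there are at most three zeroes. If there are three, two of them are double, because $\varepsilon(2)+\varepsilon(4)+\varepsilon(12)>4$ and $\varepsilon(2)+2\varepsilon(6)=4$.

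The surface is arithmetic by Theorem~\ref{th:main}. Choose the direction of a saddle connection from a zero of highest order to another zero, or any direction if there is only one zero. Then one part $C$ contains all zeroes except possibly a double one, so $h_C=4$. Types I and II are excluded by Lemma~\ref{lm:small}. So $C$ is a core of genus four. One of its sides is a handle of rank zero, attached at $P,P'$. The other is a handle or cap of rank zero, or a pair of pants with a handle of rank zero.

The shortest nonzero terms from each side form a nondegenerate quadratic form in the jet of $\beta\in W_C$ along a divisor:
\begin{itemize}
\item $\beta_1(P)\beta_1(P')$, along $P+P'$, for a handle;
\item $\beta_1(Q)^2$, along $Q$, for a pair of pants or a cap with $c\ne0$;
\item $3\beta_1(Q)\beta_3(Q)-2\beta_2(Q)^2$, along $3Q$, for a cap with $c=0$.
\end{itemize}
Let $D$ be the divisor of the side with shorter terms, or the sum of both divisors if the lengths agree. The jets along $D$ of the forms in $W_C$ are isotropic, so they span at most $\frac12\deg D$ dimensions. Also $\deg D\le5$. By Riemann--Roch and Clifford's theorem, $C$ is hyperelliptic and $\deg D$ is even. A product of two nonzero functionals is nonzero. So both sides are handles, with gluing parameters $s,s'$, and
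\[
s\,\beta_1(P)\beta_1(P')+s'\beta_1(Q)\beta_1(Q')=0 .
\]
After relabeling, $Q,Q'$ are therefore the hyperelliptic conjugates of $P,P'$. In conjugate coordinates, $s'=-s$. Take $\beta$ with simple zeroes at the four punctures. The shortest terms of $\Pi(\beta,\beta)$ add up to a nonzero multiple of $(s^2+s'^2)\beta_2(P)\beta_2(P')\ne0$, a contradiction.

(2) In type III, $n\le4$. So if $n\ge6$, Lemma~\ref{lm:small} shows that all directions have type II, with two odd singularities in a cap of rank $k\ge1$ and four in $C$. In particular $n=6$. Since $d$ is odd, three corners carry one odd singularity each and have weight $2k+1$. The fourth carries three odd singularities and has weight $4h-6k-3$. If $k\geq2$, then $k=2$, $h=5$, and this weight is $5$. There are then at least two poles, and $\delta<0$. So $k=1$.

The function $u$ on $Y_C$ has simple zeroes at the four fixed points of $\sigma$, and no others. If $C$ has positive genus, dividing a generic holomorphic form on $C$ by $u$ gives an element of $W_C$ of order $3$. The shortest terms then give $G_{11}=G_{13}=G_{33}=0$ on the cap. Looking at $x$ and $x^3$, we get $x=\zeta^{-1}+O(\zeta^7)$. So, up to scale,
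\[
\omega=\frac{(U-a)\,dU}{\sqrt{p(U)}}=\frac{dU}U\bigl(1+O(U^{-4})\bigr),
\]
and $p=U^2(U-a)^2+\mathrm{const}$. But $p(0)=0$ and $p$ is squarefree, a contradiction.

Hence $C$ has genus zero and $h=3$. The fourth corner carries three poles. The others carry simple zeroes, since a pole and a double zero at each would make $\delta$ negative. Then $\delta=4$ and $d=3$. A triple cover totally ramified over exactly three points, and unramified elsewhere, is cyclic. This is $M_3(3,1,1,1)$.

(3) By (2) we may assume that $n\le4$. There are no orientable parts. If $n=2$, every direction is a ring without inner parts, so $h=2$. Then $\delta>12$ and $d<4$. But one of the two singularities has weight, and hence ramification index, at least $5$. This is impossible.

So $n=4$, and all directions have type II with a cap of positive rank. By Lemma~\ref{lm:small}(3), each corner carries one singularity. The caps of two directions forming a basis share a corner, so three corners have the same weight $w\ge3$. Let $w'$ be the fourth weight, so that $3w+w'=4h\le20$. The possibilities are
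\[
\begin{array}{c|ccccc}
(w,w')&(3,3)&(3,7)&(3,11)&(5,1)&(5,5)\\\hline
12/\delta&9/7&21/10&33/5&5/2&5
\end{array}
\]
Therefore $d=5$, and the monodromies around the corners are $5$-cycles.

A cap now has genus two. It contains five saddle connections of total length $\frac52$, so each has length $\frac12$. The involution $\iota$ exchanges the two zeroes and has five fixed points besides the puncture, so it flips each saddle connection. Thus the boundary of the cylinder is a regular decagon with opposite sides identified. Translation by $1$ preserves the identification, so the cover is cyclic over this side of the pillow. The monodromies at its two corners then generate the same group. Using two directions, we see that this group contains three of the four generators, and hence all of them. So $X$ is a cyclic cover of degree five. By the classification \eqref{eq:list} of \cite{FMZ}, it is $M_5(2,1,1,1)$.
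\end{proof}

\begin{example}
Let $T$ be a set of an even number, at least four, of torsion points of the pillow, containing no corner. Let $X$ be the double cover branched at $T$ and at the corners. Then $W$ is the space of holomorphic forms on the double cover branched at $T$ alone. So $X$ is degenerate if the projective class of $T$ does not depend on $E$. This holds for the four points of order $3$ and for the six points of order $4$, see \cite{BFT}. We get degenerate Teichm\"uller curves in $\cQ(2^4)$ and $\cQ(2^6)$. They are not in \eqref{eq:list}. Nor are they in the three families, since for $M_4(1,1,2,2;2)$ the set $\cB$ contains points of order $4$. All quadruples of torsion points with constant cross-ratio were classified by F.~Bogomolov and H.~Fu \cite{BF}.
\end{example}

Our proof of finiteness gives no bound on the number of exceptional curves, and the following remains open.

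\begin{problem}
List the degenerate Teichm\"uller curves outside the three families. By Theorem~\ref{th:curves}, it remains to treat the strata with $g\le5$, $h\le5$, $n\le4$ and at least one zero of even order.
\end{problem}

\appendix

\section{Heights in a ring}\label{a:ring}

We prove Proposition~\ref{pr:ring}. Suppose that some inner part has irrational height. Let $C$ be the base, and let $a,b$ be the heights of the cylinders at its punctures $P,P'$. All cylinders have the same width, so we measure lengths by heights. By Lemma~\ref{lm:edge} there are two possibilities. Either there is one inner part, $a+b=1$, and $a/b$ is irrational. Or there are two inner parts, joined by a cylinder of height $1-a-b\ge a+b$.

Let $Z$ be the inner part next to $P$. In both cases there is only one walk of length $a$ from $Z$ to $C$, and only one of length $2a$ from $Z$ to itself. So $P$ is inactive and $G_{11}(P,P)=0$. The same holds for $P'$. We use the notation \eqref{eq:cap} for $P$.

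Suppose that $h_C=0$. Then $y^2=x^4+2p_1x^2+p_0$ with $p_0\ne p_1^2$. For a suitable lift $(x_0,y_0)$ of $P'$, the residues determine $\omega$ up to scale:
\[
\omega=\Bigl(x+\frac{x_0y+y_0x}{x^2-x_0^2}\Bigr)\frac{dx}y=\frac{dx}x\Bigl(1+\frac{x_0}x+\frac{y_0-p_1}{x^2}+\cdots\Bigr).
\]
Hence $\zeta^{-1}=x-x_0+\frac12(x_0^2+p_1-y_0)x^{-1}+\cdots$. The condition $G_{11}(P,P)=0$ gives $y_0=x_0^2+p_1$. Then $p_0=p_1^2$, a contradiction.

So $h_C\ge1$. The curve $Y_C$ has genus at least two, and its pencil of degree two is unique. Hence the function associated with $P'$ is a multiple of $1/x$. It follows that $G_{11}(P,P')\ne0$. The trace of $\omega$ on the $x$-sphere has no residues, so $\iota^*\omega=\omega$. Thus the primitives of the forms in $W_C$ are series in $\zeta^2$ at both punctures.

If $Z$ is the only inner part, the two walks of length $a+b$ from $Z$ to itself give equal nonzero terms, which is impossible. So there is a second inner part $Z'$. The walk of length $a+b$ from $Z$ to $Z'$ through $C$ must cancel against the direct step. Hence $a+b=\frac12$, and $a/b$ is again irrational. Let $Q,R$ be the punctures of $Z$, with $Q$ joined to $P$. The cancellation gives a linear relation between $\alpha_1(Q)$ and $\alpha_1(R)$ on $W_Z$, with nonzero coefficients. So $Q+R$ moves in a pencil.

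Take $\beta\in W_C$ of order $2$ at both punctures. The term of length $2a$ from $\beta$ to $Z$ gives a function $u$ on $Z$ with polar part $\zeta_Q^{-2}$. This is a second pencil of degree two, so $Z$ has genus one. The terms of length $3a+b$ from $\beta$ to $Z'$ consist of a step to $Z$ in mode $2$, followed by one of the two walks above. So $u_1(Q)$ and $u_1(R)$ satisfy the same linear relation. By Lemma~\ref{lm:wp}, $Z$ is transparent, and so is $Z'$.

Series in $\zeta^2$ therefore cross both inner parts without reflection. The shortest nonzero terms of $\Pi(\beta,\beta)$ are the two walks around the ring in mode $2$. They are equal, a contradiction. \qed

\section{An exercise with two handles}\label{a:handles}

We complete the proof of Proposition~\ref{pr:core}. Suppose that both ends are handles of positive rank. The core is a torus with a holomorphic form $\beta$. The function $u$ has simple poles at $P_\pm$, the function $v$ has simple poles at $Q_\pm$, and neither is a M\"obius function of the other. Normalize them by $u(Q_\pm)=\pm1$ and $v(P_\pm)=\pm1$.

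At $Q_\pm$ the first coefficients of $\beta$ are opposite, because $v$ exists. Those of $u$ are opposite by (T). So $du/\beta$ takes the same value at $Q_+$ and $Q_-$. It follows that $(u^2-1)(v^2-1)\beta$ has at most simple poles, with opposite residues at $Q_\pm$, and hence also at $P_\pm$. The core is therefore the curve
\[
(u^2-1)(v^2-1)=au+bv+c,\qquad(a,b,c)\neq(0,0,0).
\]
Comparing residues, we have up to scale
\[
\beta=\frac{du}{(u^2-1)v-b/2}=\frac{-dv}{(v^2-1)u-a/2},\qquad\omega=(uv+\kappa)\beta
\]
for some constant $\kappa$. Near $Q_\pm$ put $z=1/v$ and $\omega=d\xi/\xi$, with $\xi\sim z$. Then
\begin{align*}
\pm u&=1+\tfrac b2z+\bigl(\tfrac{c\pm a}2-\tfrac{b^2}8\bigr)z^2+\cdots,\\
\omega&=\bigl(1\pm\kappa z+(1\pm\tfrac{a-\kappa b}2)z^2+\cdots\bigr)\,dz/z,\\
v&=\xi^{-1}\pm\kappa+\bigl(\tfrac{1-\kappa^2}2\pm\tfrac{a-\kappa b}4\bigr)\xi+\cdots .
\end{align*}
Condition (R) for the second end gives $\kappa^2=1$. Changing the sign of $u$ if necessary, we assume that $\kappa=1$. The situation is then symmetric under $(u,a)\leftrightarrow(v,b)$.

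Put $f=\beta/\omega$ and $\phi=du/\beta-b/2$. Both $\beta$ and $\phi\beta$ belong to the space $V$ of \eqref{eq:V}. The expansions at $Q_\pm$ are
\begin{align*}
\pm1/f_\pm&=\xi^{-1}+\bigl(\tfrac b2\pm2\bigr)+\bigl(\tfrac c2-\tfrac{b^2}8\pm\tfrac{3a-b}4\bigr)\xi+\cdots,\\
\phi_\pm&=(c\pm a)\xi+\bigl(b-a\pm(\tfrac{ab}2-c)\bigr)\xi^2+\cdots .
\end{align*}
Consequently
\begin{equation}\label{eq:products}
\begin{aligned}
-f_+f_-&=\xi^2-b\xi^3+(b^2-c+4)\xi^4+\cdots,\\
-\tfrac12f_+f_-(\phi_++\phi_-)&=c\,\xi^3+(b-a-bc)\xi^4+\cdots,\\
-f_+f_-\phi_+\phi_-&=(c^2-a^2)\xi^4+\cdots .
\end{aligned}
\end{equation}

Now consider the part $Z$ of the second handle, and take the modulus of its cylinders as the unit of length. The even part of $f$ is $-2\xi^2+\cdots$. So length $2$ in $\Pi(\alpha,\beta)$ gives $\alpha_2=0$ for all $\alpha\in W_Z$. Hence $Z$ has genus one, and the function $U=\omega/\alpha$ is $\xi^{-1}+O(\xi)$ after scaling. Length $2$ in $\Pi'(\beta,\beta)$ improves this to $\xi^{-1}+O(\xi^2)$. Thus, on $Z$, the form $\omega$ is a multiple of $U\,dU/y$, where $y^2=U^4+p_1U+p_0$ and $(p_1,p_0)\ne(0,0)$. Integrating, we get
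\[
U=\xi^{-1}-\tfrac{p_1}6\xi^2-\tfrac{p_0}8\xi^3+\cdots,\qquad y=\xi^{-2}+\tfrac{p_1}6\xi+\tfrac{p_0}4\xi^2+\cdots .
\]
The reflections at $Z$ of the odd modes $1,2,3$ are read off from $U,U^2,U^3$. That of the even mode $2$ is read off from $y$. The even mode $1$ does not occur in $V$, and the odd mode $1$ is not reflected to mode $1$. So only walks with two steps contribute to lengths $3$ and $4$.

Take two forms $F\omega,F'\omega\in V$, and put $\Phi=F_+F'_-+F_-F'_+$. The terms of length $3$ in $\Pi'(F\omega,F'\omega)$ add up to $p_1/6$ times the coefficient of $\xi^3$ in $\Phi$. Those of length $4$ add up to $p_0/8$ times the coefficient of $\xi^4$ in $\Phi$. Here we omit the powers of the gluing parameter. By \eqref{eq:V} and \eqref{eq:products},
\[
b=c=0,\qquad\text{or}\qquad c=b^2+4,\quad a=b(1-c),\quad a^2=c^2 .
\]
The same alternative holds with $a$ and $b$ exchanged.

The second option forces $c\neq0$: if $c=0$, it gives $a=b=0$ and then $c=4$. So if $c=0$, the first option holds on both sides, and $a=b=c=0$, which is excluded. If $c\ne0$, the second option holds on both sides. Then $a\ne0$ and $a=a(1-c)^2$, so $c=2$. But $b^2=c^2$ and $c=b^2+4$ then give $2=8$. \qed

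\end{document}
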